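\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\Leb}{Leb}
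\DeclareMathOperator{\proj}{proj}

\title[Short proofs for the random Menger sponge]{A short proof of the projection theorems for the random Menger sponge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simon and Orgov\'anyi showed that for $p>1/4$ all projections of the random Menger sponge to lines contain intervals, and gave a column sum criterion for intervals in random integer self-similar sets. We derive both results from one elementary counting argument. It uses no computer and no earlier projection theorem, and it removes one of the two hypotheses of the criterion.

We also give short proofs of their other theorems on these sets. The criterion for positive Lebesgue measure loses a hypothesis too. The theorem on zero Lebesgue measure needs an additional one, and we determine exactly when its conclusion holds.
\end{abstract}

\maketitle
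\tableofcontents

\section{Introduction}

\subsection{Brief summary}
The Menger sponge is built by repeatedly replacing a cube with $20$ of its $27$ triadic subcubes. If each of these is kept only with probability $p$, independently, the limit is the random Menger sponge $\cM_p$. Any self-similar set can be thinned in this way \cite{FJ}. Following Simon and Orgov\'anyi \cite{SO}, we call the result a coin tossing self-similar set.

Falconer and Grimmett \cite{FG} found intervals in the coordinate projections of Mandelbrot percolation. Rams and Simon \cite{RS} treated all directions at once in the plane, and Simon and V\'ag\'o \cite{SV} did so in higher dimensions; see \cite{Fa} for a recent survey. The paper \cite{SO} has two principal results on the existence of intervals.
\begin{enumerate}
\item For $p>1/4$, every projection of $\cM_p$ to a line contains an interval, almost surely on non-extinction. The proof combines the theorem of \cite{SV} with an inequality for areas of plane sections. That inequality is established by a long case analysis, a Lipschitz estimate and a computer evaluation on a three-dimensional grid of mesh $1/500$.
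\item A coin tossing self-similar set on the line with integer digits contains an interval if certain matrices have large column sums and some product of them has a positive row. The proof follows tuples of cylinders of all types, as in \cite{DS}.
\end{enumerate}
Both are special cases of Theorem \ref{t:main} below, which is proved in full in Section \ref{s:main}.

Since \cite{SO} does not single out one main theorem, we prove its other results as well. There, positive Lebesgue measure is obtained from branching processes in random environment, as in \cite{MSS}. Zero Lebesgue measure is obtained from the pressure and Gibbs measures of matrix products, as in \cite{BR,Ru}. We replace these tools by a second moment estimate and a square root estimate. Orgov\'anyi and Simon \cite{OS} later gave further sufficient conditions for intervals. Under a positivity assumption on the matrices, they also expressed the exact threshold for positive measure through a Lyapunov exponent, using multitype branching processes in random environment. We neither use nor reprove those results.

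\subsection{Explanation of the method}
The probabilistic step is that of Falconer and Grimmett \cite{FG}: at level $n$ there are exponentially many counts to control, and each is too small only with superexponentially small probability. The difficulty in \cite{RS,SV,SO} is to find counts which grow. A plane that barely touches a cube meets few of its subcubes, and this leads to weight functions, nested central regions and types. Three observations make these unnecessary.
\begin{enumerate}[label=\emph{\alph*})]
\item We count \emph{corners of cubes in a half-open slab}, and not cubes meeting a plane. Take the slab to be exactly one cube thick along the axis closest to its normal. Three subcubes stacked along this axis then contribute to a slab exactly the count of one slab of the previous level. The sponge has four such stacks, one on each edge parallel to the axis. This explains the constant $1/4$.
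\item We cover an interval by \emph{finitely many translated independent copies} of the random set. One of them must then contain an interval. This avoids both boundary effects and positivity assumptions. The deterministic form of this step is familiar from self-similar tiles \cite{Ba}.
\item Slabs cut only polynomially many subsets out of a finite set, so a single union bound handles all directions. This device is due to Vapnik and Chervonenkis \cite{VC}.
\end{enumerate}

\subsection{Notations}\label{s:not}
Fix integers $L,M\ge2$ and $p\in(0,1]$, and write $[M]=\{0,\dots,M-1\}$. Each non-empty finite word over $[M]$ receives an independent coin, which shows heads with probability $p$. A word is \emph{retained} if the coins of all its non-empty prefixes show heads. Let $\cE_n$ be the set of retained words of length $n$. Let $\cE_\infty$ be the set of $\bi\in[M]^{\N}$ all of whose prefixes $\bi|n$ are retained. \emph{Non-extinction} is the event $\cE_\infty\neq\emptyset$.

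Given a \emph{digit vector} $\bt=(t_i)_{i\in[M]}\in\R^M$, put $f_i(x)=(x+t_i)/L$. Digits may repeat. For $u\in[M]^n$ put $f_u=f_{u_1}\circ\dots\circ f_{u_n}$ and $x_u=\sum_{j=1}^n t_{u_j}L^{n-j}$. Then
\begin{equation}\label{e:x}
f_u(x)=L^{-n}(x+x_u),\qquad x_{uv}=L^{|v|}x_u+x_v .
\end{equation}
Throughout, $D\geq 1$ is an integer with $|t_i|\le D$ for all $i$, and $I=[-D,D]$. Thus $f_i(I)\subset I$. With $\Pi(\bi)=\sum_{j\ge1}t_{i_j}L^{-j}$, the coin tossing self-similar set is the compact set
\[
\Lambda_{\bt}=\Pi(\cE_\infty)=\bigcap_{n}\Lambda^n_{\bt},\qquad\text{where }\ \Lambda^n_{\bt}=\bigcup_{u\in\cE_n}f_u(I).
\]
The maps in \cite{SO} are $x/L+t_i$, which only dilates everything by the factor $L$.

\begin{example}[Random Menger sponge]\label{x:sponge}
Let $L=3$ and $M=20$. Let $d_0,\dots,d_{19}$ be the points of $\{0,1,2\}^3$ with at most one coordinate equal to $1$. Then $\cM_p=\{\sum_j d_{i_j}3^{-j}:\bi\in\cE_\infty\}$. For $\proj_v(x)=v\cdot x$ we have
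\[
\proj_v(\cM_p)=\Lambda_{\bt}\qquad\text{with } t_i=v\cdot d_i .
\]
\end{example}

Now let $\bt\in\Z^M$. Its \emph{residue counts} are
\[
c_a=\#\{i\in[M]:t_i\equiv a \pmod L\},\qquad a\in\Z .
\]
Let $\nu$ be the law of $\Pi(\bi)$ when the letters of $\bi$ are independent and uniform, so that $\nu=M^{-n}\sum_{|u|=n}\nu\circ f_u^{-1}$. An interval $J^V=[V,V+1]$, $V\in\Z$, is \emph{basic} if $\nu(J^V)>0$. For $w\in[L]^n$ let $J^V_w=V+\sum_jw_jL^{-j}+[0,L^{-n}]$. The matrices of \cite{Ru,SO}, indexed by the basic intervals, are
\[
A_a(U,V)=\#\{i:f_i(J^V)=J^U_a\}=\#\{i:V+t_i=LU+a\},\qquad a\in[L].
\]
If $J^V$ is basic and $f_i(J^V)=J^U_a$, then $\nu(J^U)\ge\nu(J^V)/M$, so $J^U$ is basic too. Consequently the column sums are just the residue counts:
\begin{equation}\label{e:cs}
CS_{a,V}:=\sum_U A_a(U,V)=c_{a-V}.
\end{equation}

\begin{definition}\label{d:fold}
Let $r\ge1$ be an integer. A digit vector $\bt$ is \emph{$r$-fold} if at least one of the following holds.
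\begin{enumerate}[label=(\Roman*)]
\item $\bt\in\Z^M$ and $c_a\ge r$ for every $a$.
\item There are $r$ disjoint $L$-element subsets of $[M]$, called \emph{stacks}, on each of which the digits are $s,s-1,\dots,s-L+1$ for some real $s$ depending on the stack.
\end{enumerate}
\end{definition}

\subsection{Results}
All references to \cite{SO} are to the arXiv version of May 2022.

\begin{theorem}\label{t:main}
Let $T\subset\R^M$ be a bounded set of $r$-fold digit vectors, and let $p>1/r$. Almost surely on non-extinction, $\Lambda_{\bt}$ contains an interval for every $\bt\in T$.
\end{theorem}

By \eqref{e:cs}, for a single integer vector this gives an interval as soon as $p\cdot CS_{a,V}>1$ for all $a$ and $V$. That is \cite[Theorem 1.9]{SO} without its positive row hypothesis. In the next three theorems $\bt\in\Z^M$.

\begin{theorem}\label{t:empty}
If $pA_a$ has spectral radius less than $1$ for some $a\in[L]$, then $\Lambda_{\bt}$ has empty interior almost surely.
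\end{theorem}

\begin{theorem}\label{t:pos}
If $p^L\prod_{a\in[L]}c_a>1$, then $\Leb(\Lambda_{\bt})>0$ almost surely on non-extinction.
\end{theorem}

These are \cite[Theorems 1.10 and 1.11]{SO}, the latter by \eqref{e:cs} and again without a positive row hypothesis.

\begin{theorem}\label{t:zero}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\nu$ is singular, there is $B>L/M$ such that for every $p<B$ we have $\Leb(\Lambda_{\bt})=0$ almost surely.
\item If $\nu$ is not singular, then $L$ divides $M$, and for every $p>L/M$ we have $\Leb(\Lambda_{\bt})>0$ almost surely on non-extinction.
\end{enumerate}
In particular, the conclusion of \textup{(a)} holds whenever $L\nmid M$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.12]{SO} the conclusion of (a) is stated, for $p<1$, with no hypothesis. This cannot be right in general. For $L=2$ and $\bt=(0,0,1,1)$, Theorem \ref{t:main} yields an interval for all $p>1/2=L/M$. If $M\le L$ the statement is trivial, because $\EE\Leb(\Lambda^n_{\bt})\le2D(pM/L)^n$. If $M>L$, Theorem \ref{t:zero} shows that it holds precisely when $\nu$ is singular. So we prove it in every case in which it is true.
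\end{remark}

The following statements about the sponge are \cite[Theorems 1.14--1.19]{SO}.

\begin{theorem}\label{t:all}
Let $p>1/4$. Almost surely on non-extinction, $\proj_v(\cM_p)$ contains an interval for all $v\in\R^3\setminus\{0\}$ simultaneously.
\end{theorem}

\begin{theorem}\label{t:rest}
Each of the following conclusions holds almost surely on non-extinction.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $p<1/4$, the set $\proj_{(1,0,0)}(\cM_p)$ has empty interior.
\item The set $\proj_{(1,1,1)}(\cM_p)$ contains an interval if $p>1/6$, and has empty interior if $p<1/6$.
\item For $p>(8\cdot6\cdot6)^{-1/3}$, the set $\proj_{(1,1,1)}(\cM_p)$ has positive Lebesgue measure.
\item For $v\in\Q^3$ and $p<B_v$, the set $\proj_v(\cM_p)$ has Lebesgue measure zero. Here $B_v>3/20$ depends only on $v$.
\item For $p<1/\sqrt8$, the set $\cM_p$ is totally disconnected.
\end{enumerate}
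\end{theorem}

The second half of (b) is printed in \cite[Theorem 1.18]{SO} with the subscript $(a,b,c)$. We read this as $(1,1,1)$, the direction treated in the proof given there.

\subsubsection{The organization of the rest of the paper}
Section \ref{s:sponge} deduces Theorems \ref{t:all} and \ref{t:rest} from the general theorems, which are proved in Section \ref{s:line}. The Appendix is not needed for these proofs. It treats the random Sierpi\'nski carpet and proves the area inequality of \cite{SO} by hand.

\section{Menger sponge}\label{s:sponge}

\subsection{Proof of Theorem \ref{t:all}}
After multiplying $v$ by a non-zero scalar, we may assume that one coordinate of $v$ equals $1$ and the others lie in $[-1,1]$. Then $|v\cdot d_i|\le6$. Suppose for instance that $v=(a,b,1)$. For each of the four pairs $(j,k)\in\{0,2\}^2$, the points $(j,k,0)$, $(j,k,1)$, $(j,k,2)$ are among the $d_i$. Their digits are $aj+bk+\{0,1,2\}$, so they form a stack. The other two axes are symmetric. Hence all these digit vectors are $4$-fold, and Theorem \ref{t:main} applies. \qed

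\subsection{Proof of Theorem \ref{t:rest}}
(a) For $v=(1,0,0)$ the digits $0,1,2$ have multiplicities $8,4,8$. The only basic interval is $J^0$, and $A_1=(4)$. Apply Theorem \ref{t:empty}.

(b), (c) For $v=(1,1,1)$ the digits $0,\dots,6$ have multiplicities $1,3,3,6,3,3,1$. The basic intervals are $J^0,J^1,J^2$, and
\[
(c_0,c_1,c_2)=(8,6,6),\qquad
A_0=\begin{bmatrix}1&0&0\\6&3&3\\1&3&3\end{bmatrix}.
\]
The eigenvalues of $A_0$ are $0,1,6$. Apply Theorems \ref{t:main}, \ref{t:empty} and \ref{t:pos}.

(d) Rescale $v$ to an integer vector. Since $3\nmid20$, Theorem \ref{t:zero} applies.

(e) Let $Q_u$ be the closed triadic cube coded by the word $u$. Fix distinct $u,u'\in[20]^n$. The set $Q_u\cap Q_{u'}$ lies in a face of $Q_u$. This face meets $8^k$ of the cubes $Q_{uw}$ with $|w|=k$, and each of these meets at most $27$ cubes of its own level. So the probability that $u$ and $u'$ have retained extensions of length $n+k$ with intersecting cubes is at most $27(8p^2)^k$, which tends to $0$. There are countably many pairs $u,u'$. Hence the continuous coding map from the compact set $\cE_\infty$ onto $\cM_p$ is almost surely injective, and so a homeomorphism. Finally, $\cE_\infty$ is totally disconnected. \qed

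\section{Coin tossing self-similar sets on the line}\label{s:line}

\subsection{Three standard facts}
The first fact is Hoeffding's inequality \cite{Ho}.

\begin{fact}\label{f:hoef}
For $q<p$, the probability that $N$ given coins show fewer than $qN$ heads is at most $e^{-2(p-q)^2N}$.
\end{fact}

Next, a Galton--Watson process whose offspring number is not identically $1$ almost surely dies out or tends to infinity \cite[Chapter I]{AN}. Stopping at the first $n$ with $\#\cE_n\ge H$, and taking the subtrees below the first $H$ words of $\cE_n$, gives the following.

\begin{fact}\label{f:copies}
Let $H\ge1$. Almost surely on non-extinction, some level has at least $H$ retained words. Given that there is such a level, the $H$ subtrees just described are independent copies of the random tree. For every $\bt$, the set $\Lambda_{\bt}$ contains a homothetic image of each of the $H$ sets which they define.
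\end{fact}

\begin{fact}\label{f:signs}
Let $g_1,\dots,g_h$ be affine functions on $\R^e$. As $z$ ranges over $\R^e$, the set $\{j:g_j(z)\ge0\}$ takes at most $(h+1)^e$ values.
\end{fact}

\begin{proof}
This is clear if $h=0$ or $e=0$. The functions $g_1,\dots,g_{h-1}$ partition $\R^e$ into convex classes according to the value of the set. A class is split by $g_h$ only if $g_h$ is non-constant and the class meets the hyperplane $\{g_h=0\}$. By induction the number of values is at most $h^e+h^{e-1}\le(h+1)^e$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s:main}
Choose one $D$ for all $\bt\in T$. An \emph{$n$-window} is an interval $[y,y+1)$ with $y\in\R$ and $|y|\le L^n+D$.

\begin{lemma}\label{l:count}
Let $\bt\in T$. Let $X$ be a finite multiset of reals, consisting of integers if $\bt\in\Z^M$. Suppose that every $n$-window contains at least $m$ points of $X$. Then every $(n+1)$-window contains $Lx+t_i$ for at least $rm$ pairs $(x,i)\in X\times[M]$.
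\end{lemma}

\begin{proof}
Let $[y,y+1)$ be an $(n+1)$-window, and put $y_i=(y-t_i)/L$. Then $|y_i|\le L^n+2D/L\le L^n+D$, so each $[y_i,y_i+1)$ is an $n$-window.

In case (I) of Definition \ref{d:fold} we may assume $y\in\Z$, replacing $y$ by $\lceil y\rceil$. Then $y_i$ is an integer for at least $r$ indices $i$. Each such $y_i$ occurs in $X$ at least $m$ times, and $Ly_i+t_i=y$.

In case (II), let $t_i$ be the largest digit of a stack. If $x\in[y_i,y_i+1)$, then $Lx+t_i\in[y,y+L)$. Hence $Lx+t_j\in[y,y+1)$ for some $j$ in this stack. So each of the $r$ stacks supplies at least $m$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $1<\rho<rp$ and an integer $K\geq1$. At each integer $k$ with $|k|\le D+1$, plant $K$ copies of the random tree, all independent. A word $u$ in a tree planted at $k$ has \emph{$\bt$-position} $L^{|u|}k+x_u$. If this position is $x$, then that of the child $ui$ is $Lx+t_i$. Let $G_n$ be the following event:
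\begin{quote}
for every $\bt\in T$, every $n$-window contains the $\bt$-positions of at least $K\rho^n$ retained words of length $n$ of the forest.
\end{quote}
It depends only on the finitely many coins of the first $n$ levels. The event $G_0$ is certain.

Condition on the first $n$ levels and assume that $G_n$ holds. For $\bt\in T$ and an $(n+1)$-window $[y,y+1)$, let $W(\bt,y)$ consist of those children of retained words of length $n$ whose $\bt$-positions lie in the window. By Lemma \ref{l:count}, $\#W(\bt,y)\ge rK\rho^n$. Apply Fact \ref{f:hoef} with $q=\rho/r$. The probability that fewer than $K\rho^{n+1}$ members of $W(\bt,y)$ are retained is at most $e^{-\delta K\rho^n}$, where $\delta=2r(p-\rho/r)^2$.

The set $W(\bt,y)$ is determined by which of the affine functions
\[
(\bt,y)\mapsto L^{n+1}k+x_u-y-\epsilon,\qquad |k|\le D+1,\ \ u\in[M]^{n+1},\ \ \epsilon\in\{0,1\},
\]
on $\R^{M+1}$ are non-negative. By Fact \ref{f:signs} there are at most $C^{n+1}$ different sets $W(\bt,y)$, where $C$ depends only on $D$ and $M$. A union bound gives $\PP(G_n\setminus G_{n+1})\le C^{n+1}e^{-\delta K\rho^n}$. Therefore
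\[
\PP(\text{some $G_n$ fails})\le\varepsilon_K:=\sum_{n\ge0}C^{n+1}e^{-\delta K\rho^n},
\]
and $\varepsilon_K\to0$ as $K\to\infty$, by dominated convergence.

Suppose that all $G_n$ hold, and let $\bt\in T$ and $z\in[-1,1]$. For each $n$, the window $[L^nz,L^nz+1)$ contains the $\bt$-position of a retained word $u$ of length $n$. If its tree is planted at $k$, then $z\in k+f_u(I)$ by \eqref{e:x}. Some tree occurs for infinitely many $n$, and then $z$ lies in the set $k+\Lambda_{\bt}$ of that tree. Thus these finitely many closed sets cover $[-1,1]$. A finite union of nowhere dense sets is nowhere dense, so one of them contains an interval.

We have shown that $H=(2D+3)K$ independent trees have the following property with probability at least $1-\varepsilon_K$: for every $\bt\in T$, the set $\Lambda_{\bt}$ of at least one of them contains an interval. By Fact \ref{f:copies}, the original tree survives and violates the conclusion of the theorem with probability at most $\varepsilon_K$. Let $K\to\infty$.
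\end{proof}

\subsection{Proof of Theorem \ref{t:empty}}
From now on $\bt\in\Z^M$. This proof is the first moment argument of \cite{DS,SO}, included for completeness. Each $f_i$ maps basic intervals into basic intervals. By induction, the $(U,V)$ entry of $A_w=A_{w_1}\cdots A_{w_k}$ therefore counts the words $u\in[M]^k$ with $f_u(J^V)=J^U_w$. Also, for every $k$, the set $\Lambda_{\bt}$ is covered by the $L$-adic intervals $f_u(J^V)$ with $u\in\cE_k$ and $J^V$ basic.

Fix a basic $J^U$ and $w\in[L]^k$, and let $wa^n$ be $w$ followed by $n$ letters $a$. If $J^U_w\subset\Lambda_{\bt}$, then $J^U_{wa^n}$ must be one of the covering intervals of level $k+n$. Hence
\[
\PP(J^U_w\subset\Lambda_{\bt})\le\sum_V\bigl(p^kA_w(pA_a)^n\bigr)(U,V)\longrightarrow0\qquad(n\to\infty).
\]
Any interval in $\Lambda_{\bt}$ would contain one of the countably many intervals $J^U_w$. \qed

\subsection{Proof of Theorem \ref{t:pos}}
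Let $R_n$ be the number of distinct integers $x_u$ with $u\in\cE_n$. By \eqref{e:x},
\begin{equation}\label{e:R}
L^{-n}R_n\le\Leb(\Lambda^n_{\bt})\le2DL^{-n}R_n,\qquad\text{and}\qquad
\EE\Leb(\Lambda^n_{\bt})\downarrow\EE\Leb(\Lambda_{\bt}).
\end{equation}
We bound $\EE R_n$ from below by the weighted second moment method for percolation on trees, as in Lyons \cite{Ly}. We then choose the weights so that the digits become uniformly distributed modulo $L$.

\begin{proposition}\label{p:second}
Let $(q_i)_{i\in[M]}$ be a positive probability vector with entropy $h=-\sum_iq_i\log q_i$, and let $\mu$ be the corresponding product measure on $[M]^{\N}$. Suppose that for some constant $C_1$,
\begin{equation}\label{e:flat}
\mu\{\bi:x_{\bi|n}=y\}\le C_1L^{-n}\qquad\text{for all } n\ge0,\ y\in\Z .
\end{equation}
If $pe^h>L$, then $\Leb(\Lambda_{\bt})>0$ almost surely on non-extinction.
\end{proposition}

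\begin{proof}
Choose $\theta$ with $e^{-h}<\theta<p/L$. By the strong law of large numbers there is $C_2$ such that
\[
G=\{\bi:q_{i_1}\cdots q_{i_k}\le C_2\theta^k\text{ for all }k\ge0\}
\]
has $\mu(G)>0$. Put $m_n(y)=p^{-n}\mu\{\bi\in G:\bi|n\in\cE_n,\ x_{\bi|n}=y\}$. Then $\EE\sum_ym_n(y)=\mu(G)$.

Two words of length $n$ whose longest common prefix has length $k$ are both retained with probability $p^{2n-k}$. For fixed $\bi\in G$, the set of $\bj$ with $\bj|k=\bi|k$ and $x_{\bj|n}=x_{\bi|n}$ has measure at most $C_2\theta^k\cdot C_1L^{-(n-k)}$, by \eqref{e:x} and \eqref{e:flat}. Hence
\[
\EE\sum_ym_n(y)^2\le C_1C_2L^{-n}\sum_{k=0}^n(\theta L/p)^k\le C_3L^{-n},
\]
with $C_3$ independent of $n$. At most $R_n$ of the numbers $m_n(y)$ are non-zero, so the Cauchy--Schwarz inequality gives $\mu(G)^2\le\EE R_n\cdot C_3L^{-n}$.

By \eqref{e:R} we get $\EE\Leb(\Lambda_{\bt})>0$, so $\beta=\PP(\Leb(\Lambda_{\bt})=0)<1$. By Fact \ref{f:copies}, the probability of non-extinction together with $\Leb(\Lambda_{\bt})=0$ is at most $\beta^H$ for every $H$, and so it is zero.
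\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pos}]
All $c_a$ are positive. Take $q_i=1/(Lc_{t_i})$, so that each residue class has total weight $1/L$. The equation $x_{ui}=y$ forces $t_i\equiv y\pmod L$ and $x_u=(y-t_i)/L$. By induction, \eqref{e:flat} holds with $C_1=1$. Finally $e^h=L(\prod_{a\in[L]}c_a)^{1/L}$, so $pe^h>L$.
\end{proof}

\subsection{Proof of Theorem \ref{t:zero}}
Part (a) uses a fractional moment bound of the kind known for coordinate projections \cite{DG}. In part (b), the reduction modulo $1$ and the role of divisibility come from \cite{Ru,BR}.

\begin{proof}[Proof of \textup{(a)}]
Let $N_n(y)=\#\{u\in[M]^n:x_u=y\}$ and $S_n=\sum_y\sqrt{N_n(y)}$. By \eqref{e:x},
\[
N_{n+m}(y)=\sum_{L^my'+y''=y}N_n(y')N_m(y'').
\]
The square root is subadditive, so $S_{n+m}\le S_nS_m$. Moreover,
\begin{equation}\label{e:half}
\EE R_n\le\sum_y\min\{1,p^nN_n(y)\}\le p^{n/2}S_n .
\end{equation}

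Since $\nu$ is singular, there is a compact Lebesgue null set $F$ with $\nu(F)\ge1-1/(4D)$. Let $Y_n$ be the set of integers $y$ for which $L^{-n}(y+I)$ meets $F$. The measure of the $2DL^{-n}$-neighbourhood of $F$ tends to $0$, so $\#Y_n=o(L^n)$. If $x_{\bi|n}\notin Y_n$, then $\Pi(\bi)\notin F$. Hence $\sum_{y\notin Y_n}N_n(y)\le M^n/(4D)$. As $|x_u|\le DL^n$, at most $3DL^n$ of the $N_n(y)$ are non-zero. The Cauchy--Schwarz inequality, applied on $Y_n$ and on its complement, gives
\[
S_n\le\bigl(o(1)+\sqrt{3/4}\,\bigr)(LM)^{n/2}.
\]
So we can fix $m$ with $S_m<(LM)^{m/2}$. Put $B=L^2S_m^{-2/m}$, which exceeds $L/M$. For $p<B$, \eqref{e:R} and \eqref{e:half} yield
\[
\EE\Leb(\Lambda_{\bt})\le2D\bigl(L^{-m}p^{m/2}S_m\bigr)^k=2D(p/B)^{km/2}\longrightarrow0\qquad(k\to\infty).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Let $\eta$ be the image of $\nu$ on $\R/\Z$, and let $\sigma$ be the left shift. Since $L\,\Pi(\bi)\equiv\Pi(\sigma\bi)\pmod1$, the measure $\eta$ is a factor of a Bernoulli measure. So it is invariant and ergodic for $x\mapsto Lx$, as is Lebesgue measure. Distinct ergodic probability measures are mutually singular \cite[Theorem 6.10]{Wa}. As $\nu$ is not singular, $\eta$ must be Lebesgue measure.

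It follows that $\nu\le\Leb$. For the weights $q_i=1/M$ we then have
\[
\mu\{\bi:x_{\bi|n}=y\}\le\nu\bigl(L^{-n}(y+I)\bigr)\le2DL^{-n}.
\]
Proposition \ref{p:second}, with $e^h=M$, gives the claim about Lebesgue measure.

It also follows that
\[
(M/L)^n=M^n\,\nu\bigl(\Z+[0,L^{-n})\bigr)=\sum_{|u|=n}\nu\bigl(L^n\Z-x_u+[0,1)\bigr).
\]
Thus all powers of $M/L$ lie in the additive group generated by the finitely many non-zero numbers $\nu([V,V+1))$, $V\in\Z$. A subgroup of a finitely generated abelian group is finitely generated. So these powers have a common denominator, which forces $L\mid M$.
\end{proof}

\section{Appendix}

\subsection{Random Sierpi\'nski carpet}
The proof of Theorem \ref{t:all} works for any subset of $[L]^d$ which contains $r$ full lines parallel to each coordinate axis. For $p>1/r$ it gives intervals in all projections to lines, almost surely on non-extinction. The Sierpi\'nski carpet has $r=2$, and homogeneous Mandelbrot percolation has $r=L^{d-1}$. This recovers the corresponding results of \cite{RS,SV}.

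\subsection{The area inequality}
The computer-assisted step of \cite{SO}, its Proposition 2.4, was not used above. It also follows from a short count.

\begin{proposition}
Let $Q$ be a cube, and let $Q'$ be the union of the $20$ subcubes kept in the first step of the construction of the Menger sponge. For every plane $S$, the area of $S\cap Q'$ is at least $4/9$ of the area of $S\cap Q$.
\end{proposition}

\begin{proof}
Take $Q=[0,3]^3$. After permuting the coordinates, $S$ is given by $z=ax+by+c$ with $|a|,|b|\le1$. Fix $(x,y)\in(0,1)^2$, and consider the nine points of $S$ above $(x+j,y+k)$, where $j,k\in\{0,1,2\}$. They form a grid with four corner points, four side points and a centre. Call a point good if it lies in $Q'$, and bad if it lies in $Q\setminus Q'$.

A corner point is never bad, and it is good if its height is in $[0,3]$. A bad side point has height in $(1,2)$, so both adjacent corner points are good. Let $s$ be the number of bad side points. There are at most $s+1$ bad points in all.
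\begin{itemize}
\item If $s=4$, there are four good points and at most five bad ones.
\item If $1\le s\le3$, at least $s+1$ corner points are good.
\item Suppose that $s=0$ and the centre is bad, with height $z\in[0,3]$. Two opposite corner points have heights $z\pm(|a|-|b|)$, and at least one of them is good.
\end{itemize}
So the number of good points is always at least $4/5$ of the number of bad points. Integrate over $(x,y)$.
\end{proof}

\end{document}
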